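\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[A short computation of a Brown measure]{A short computation of the Brown measure of the free multiplicative Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driver, Hall, and Kemp proved that the Brown measure of the free multiplicative Brownian motion $b_t$ has an explicit density $w_t(\theta)/r^2$ on Biane's region $\Sigma_t$, and that this density is positive and real analytic. We give a short, self-contained proof of their theorem. In suitable coordinates, their PDE for the regularized logarithmic potential reads
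\[
\partial_tG=(xy-1)\,G_xG_y,
\]
and its characteristics can be written down and checked in a few lines. The intermediate value theorem then gives the potential in closed form, inside $\Sigma_t$, outside it, and on its boundary. The argument inverts no flow map and is the same for all $t>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The process $b_t$ and its Brown measure}

Let $c_t$ be a free circular Brownian motion in a tracial von Neumann algebra $(\mathcal A,\tau)$, with $\tau[c_t^*c_t]=t$. Biane's \textbf{free multiplicative Brownian motion} \cite{BianeFields,BianeJFA} is the adapted, norm-continuous solution of
\[
db_t=b_t\,dc_t,\qquad b_0=1.
\]
For $\lambda\in\mathbb C$ and $\varepsilon>0$, put
\[
S(t,\lambda,\varepsilon)=\tau[\log((b_t-\lambda)^*(b_t-\lambda)+\varepsilon)],
\qquad
s_t(\lambda)=\lim_{\varepsilon\to0^+}S(t,\lambda,\varepsilon).
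\]
The limit exists in $[-\infty,\infty)$ by monotonicity. The function $s_t$ is subharmonic, and the \textbf{Brown measure} \cite{Br} of $b_t$ is the probability measure
\[
\mu_{b_t}=\frac1{4\pi}\Delta s_t,
\]
where $\Delta$ is the distributional Laplacian. Brailovskaya, Cook, Kemp, and Parraud \cite{BCKP} have shown that $\mu_{b_t}$ is the large-$N$ limit of the eigenvalue distribution of Brownian motion on $\mathsf{GL}(N;\mathbb C)$.

\subsection{Earlier work}

Hall and Kemp \cite{HK} located the support of $\mu_{b_t}$ within the closure of a region $\Sigma_t$ from \cite{BianeJFA}. Driver, Hall, and Kemp \cite{DHK} then found the measure itself, by deriving a first-order PDE for $S$ and studying a Hamiltonian system of six ODEs. Ho and Zhong \cite{HZ} carried that analysis over to unitary initial conditions. Hall and Ho \cite{HH} treated a larger family of processes by means of a second PDE, in a covariance parameter, which rests on a factorization theorem. In \cite{Lima}, the Brown measures of free random walks approximating $b_t$ are computed and shown to converge to $\mu_{b_t}$. Since Brown measure is discontinuous in the operator, a calculation of their limit does not alone identify $\mu_{b_t}$.

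The additive problem, for an operator $x_0+c_t$, was studied by Biane and Lehner \cite{BL} and solved for general $x_0$ by Zhong \cite{Zhong}. Zhong first obtains a closed formula for the potential and then differentiates it. We follow the same order for $b_t$, using the PDE of \cite{DHK} in place of subordination.

\section{Statement of main results}

\subsection{The density}

Let $f_t(\lambda)=\lambda\exp\left(\frac t2\frac{1+\lambda}{1-\lambda}\right)$ for $\lambda\neq1$.

\begin{definition}
For $t>0$, let $E_t$ be the closure of $\{\lambda:|\lambda|\ne1,\ |f_t(\lambda)|=1\}$, and let $\Sigma_t$ be the component of $\mathbb C\setminus E_t$ in which the point $1$ lies.
\end{definition}

We will see in Proposition \ref{region.prop} that if the ray with angle $\theta$ meets $\Sigma_t$, then it meets $\partial\Sigma_t$ at exactly two radii. The larger one is denoted $r_t(\theta)$. Our goal is the following theorem.

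\begin{theorem}[Driver--Hall--Kemp \cite{DHK}]\label{main.thm}
Let $t>0$. The measure $\mu_{b_t}$ is absolutely continuous on $\mathbb C$, and its support is $\overline\Sigma_t$. Its density $W_t$ is strictly positive and real analytic on $\Sigma_t$ and extends continuously to $\overline\Sigma_t$. On $\Sigma_t$ it is given in polar coordinates by $W_t(r,\theta)=w_t(\theta)/r^2$, where $w_t$ is the even function
\begin{equation}\label{wt}
w_t(\theta)=\frac1{4\pi}\left(\frac2t+\frac{d}{d\theta}\,
\frac{2r_t(\theta)\sin\theta}{r_t(\theta)^2+1-2r_t(\theta)\cos\theta}\right).
\end{equation}
\end{theorem}

\subsection{The potential}

We write nonzero complex numbers as $\lambda=e^{\rho+i\theta}$. Let $d(\theta)\in[0,\pi]$ be the distance from $\theta$ to $2\pi\mathbb Z$, and define
\[
\ell(\xi,\theta)=\log\bigl(2\cosh\sqrt\xi-2\cos\theta\bigr),\qquad \xi>-d(\theta)^2.
\]
Here $\cosh\sqrt\xi$ is an entire function of $\xi$, equal to $\cos\sqrt{-\xi}$ for $\xi<0$. The argument of the logarithm is therefore positive, and $\ell$ is real analytic, on the indicated open set. The initial potential is
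\begin{equation}\label{initial}
\log|\lambda-1|^2=\rho+\ell(\rho^2,\theta),\qquad\lambda\neq0,1.
\end{equation}
Subscripts $\xi,\theta,x,y$ will denote partial derivatives, while a subscript $t$ is always a label. By Lemma \ref{xi.lem}, there is a unique $\xi_t(\theta)>-d(\theta)^2$ with
\begin{equation}\label{xiDef}
\ell_\xi(\xi_t(\theta),\theta)=\frac1t.
\end{equation}

\begin{theorem}\label{potential.thm}
For $t>0$ and $\lambda=e^{\rho+i\theta}$, we have
\begin{equation}\label{potential}
s_t(\lambda)=
\begin{cases}
\rho+\ell(\xi_t(\theta),\theta)+\dfrac{\rho^2-\xi_t(\theta)}t, & \rho^2<\xi_t(\theta),\\[2mm]
\rho+\ell(\rho^2,\theta), & \rho^2\ge\xi_t(\theta).
\end{cases}
\end{equation}
\end{theorem}

The first case occurs exactly on $\Sigma_t$. Thus $s_t$ is obtained from (\ref{initial}) by replacing the concave function $\ell(\cdot,\theta)$, where its slope exceeds $1/t$, by its tangent line of slope $1/t$. One could recover (\ref{potential}) by integrating the derivative formulas of \cite{DHK}. We prove it directly and deduce Theorem \ref{main.thm} from it.

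\subsection{The method of proof}

The PDE, and the idea of following its characteristics until $\varepsilon$ vanishes, are due to \cite{DHK}. The proof there goes on to analyze the lifetimes of the characteristics and to show that their endpoints fill $\Sigma_t$. It then uses separate inverse function arguments outside $\Sigma_t$, inside $\Sigma_t$, and at the boundary, and matches first derivatives across the boundary. Three observations let us omit these steps.

\begin{enumerate}
\item In the variables $x=1/|\lambda|$ and $y=(|\lambda|^2+\varepsilon)/|\lambda|$, the PDE is symmetric and its characteristics have a simple closed form (Sections \ref{pde.sec} and \ref{char.sec}).
\item By the intermediate value theorem, there are characteristics that sit exactly over a given $\lambda$ at a given time $t$, with $\varepsilon$ arbitrarily small. As $t$ and $\lambda$ stay fixed, we need no regularity of $S$ at $\varepsilon=0$ (Section \ref{limit.sec}).
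\item In the variable $\xi=\rho^2$, the boundary of $\Sigma_t$ lies on the graph of the analytic function $\xi_t$, even when $t=4$. The two cases of (\ref{potential}) then match to first order because one is the tangent line to the other.
\end{enumerate}

No result of \cite{DHK} is assumed. From free probability, the proof of Theorem \ref{main.thm} uses only the basic facts stated at the start of Section \ref{pde.sec}.

\section{Properties of $\ell$ and $\Sigma_t$}

For $\lambda=e^{\rho+i\theta}\neq1$, direct calculation gives
\begin{equation}\label{coth}
\frac12\,\frac{\lambda+1}{\lambda-1}
=\frac12\coth\frac{\rho+i\theta}2
=\frac{\sinh\rho-i\sin\theta}{2\cosh\rho-2\cos\theta}
=\rho\,\ell_\xi(\rho^2,\theta)-\frac i2\,\ell_\theta(\rho^2,\theta).
\end{equation}

\begin{lemma}\label{xi.lem}
On the domain of $\ell$ we have
\begin{equation}\label{series}
\ell_\xi(\xi,\theta)=\sum_{k\in\mathbb Z}\frac1{\xi+(\theta-2\pi k)^2},
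\end{equation}
so that $\ell_\xi>0$ and $\ell_{\xi\xi}<0$. For each $t>0$, equation (\ref{xiDef}) determines a real-analytic, even, $2\pi$-periodic function $\xi_t$ on $\mathbb R$. The number $\xi_t(\theta)$ is positive, zero, or negative according as $t-2+2\cos\theta$ is.
\end{lemma}

\begin{proof}
Take real parts in Euler's expansion
\[
\frac12\coth\frac z2=\lim_{n\to\infty}\sum_{|k|\le n}\frac1{z-2\pi ik}
\]
and compare with (\ref{coth}). This gives (\ref{series}) for $\xi>0$, and hence for $\xi>-d(\theta)^2$ by analyticity in $\xi$. On that interval the series decreases from $+\infty$ to $0$ with negative derivative. So (\ref{xiDef}) has a unique solution, which is analytic in $\theta$ by the implicit function theorem and inherits the symmetries of $\ell$. The last claim follows from $\ell_\xi(0,\theta)=1/(2-2\cos\theta)$ when $d(\theta)>0$, and is immediate when $d(\theta)=0$.
\end{proof}

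By (\ref{series}), equation (\ref{xiDef}) is the one Biane \cite{BianeConv} used to describe free convolution with a semicircular law, applied to the counting measure on $2\pi\mathbb Z$. Our description of $\Sigma_t$, and the proof of positivity below, are modeled on his analysis. A multiplicative version of that analysis is in \cite{ZhongMult}. The function called $T(\lambda)$ in \cite{DHK} is $1/\ell_\xi(\rho^2,\theta)$.

\begin{proposition}\label{region.prop}
For all $t>0$,
\[
\Sigma_t=\{e^{\rho+i\theta}:\rho^2<\xi_t(\theta)\},\qquad
\partial\Sigma_t=E_t=\{e^{\rho+i\theta}:\rho^2=\xi_t(\theta)\}.
\]
In particular, $\partial\Sigma_t$ has area zero and $0\notin\overline\Sigma_t$. The ray with angle $\theta$ meets $\Sigma_t$ exactly when $\xi_t(\theta)>0$, and it then meets $\partial\Sigma_t$ at the radii $r_t(\theta)=e^{\sqrt{\xi_t(\theta)}}$ and $1/r_t(\theta)$.
\end{proposition}

\begin{proof}
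We have $f_t(0)=0$, and (\ref{coth}) gives $\log|f_t(\lambda)|=\rho\,(1-t\ell_\xi(\rho^2,\theta))$. Thus $E_t$ is the closure of $\{\rho^2=\xi_t(\theta)>0\}$. By the last claim of Lemma \ref{xi.lem}, each zero of $\xi_t$ is a limit of points where $\xi_t>0$. Since $\xi_t$ is continuous and bounded, it follows that $E_t=\{\rho^2=\xi_t(\theta)\}$, and that this is the boundary of the open set $U=\{\rho^2<\xi_t(\theta)\}$. Hence $U$ is open and closed in $\mathbb C\setminus E_t$. It contains $1$, and it is connected, being a union of radial segments through the connected set $\{e^{i\theta}:2-2\cos\theta<t\}\subset U$. So $U=\Sigma_t$.
\end{proof}

\section{The PDE in symmetric form}\label{pde.sec}

Let $\mathcal A_t$ be the von Neumann algebra generated by $\{c_u:u\le t\}$, and let $A,A'\in\mathcal A_t$. For $h>0$, the increment $\gamma=c_{t+h}-c_t$ is circular with variance $h$ and free from $\mathcal A_t$, so
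\begin{equation}\label{free}
\tau[A\gamma A'\gamma^*]=h\,\tau[A]\,\tau[A'],\qquad
\tau[A\gamma A'\gamma]=\tau[A\gamma^*A'\gamma^*]=0.
\end{equation}
If $g$ is adapted and norm continuous, the free It\^o integral satisfies
\begin{equation}\label{ito}
\tau\left[A\int_t^{t+h}g_u\,dc_u\right]=0,\qquad
\left\Vert\int_t^{t+h}g_u\,dc_u\right\Vert\le C\sqrt h\sup_{t\le u\le t+h}\Vert g_u\Vert,
\end{equation}
with an absolute constant $C$. The identity is the martingale property, and the bound follows from Biane and Speicher \cite[Theorem 3.2.1]{BS}. Finally, if $M$ and $D$ are self-adjoint and $M+uD$ is positive and invertible, then
\begin{equation}\label{dlog}
\frac d{du}\tau[\log(M+uD)]=\tau[(M+uD)^{-1}D].
\end{equation}
Indeed, the corresponding formula for polynomials holds by cyclicity of $\tau$, and it passes to the logarithm by $C^1$ approximation.

Fix $\theta\in\mathbb R$. To a point of $\Omega=\{(x,y):x>0,\ xy>1\}$ we associate
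\begin{equation}\label{variables}
\lambda=\frac{e^{i\theta}}x,\qquad\varepsilon=\frac{xy-1}{x^2},
\end{equation}
and we define
\begin{equation}\label{Gdef}
G(t,x,y)=S(t,\lambda,\varepsilon)+\log x
=\tau\bigl[\log\bigl(x\,b_t^*b_t+y-e^{-i\theta}b_t-e^{i\theta}b_t^*\bigr)\bigr].
\end{equation}
The next result is the PDE of \cite{DHK} in these variables. We derive it by Taylor expansion; one could instead use the traced It\^o formula of Nikitopoulos \cite{Nik}.

\begin{proposition}\label{pde.prop}
The functions $G$, $G_x$, and $G_y$ are $C^1$ on $[0,\infty)\times\Omega$, and
\begin{equation}\label{pde}
\partial_tG=(xy-1)\,G_xG_y,\qquad G(0,x,y)=\log(x+y-2\cos\theta).
\end{equation}
\end{proposition}

\begin{proof}
The initial value comes from $b_0=1$. Write
\[
b=b_t,\qquad B=b-\lambda,\qquad R=(B^*B+\varepsilon)^{-1},\qquad\tilde R=(BB^*+\varepsilon)^{-1}.
\]
Since $B^*B$ and $BB^*$ have the same moments, we may replace $b^*b$ by $bb^*$ in (\ref{Gdef}) without changing $G$. Applying (\ref{dlog}) to the original form for $G_y$, and to the new form for $G_x$, we get
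\begin{equation}\label{gradient}
xG_y=\tau[R],\qquad xG_x=\tau[b^*\tilde Rb].
\end{equation}

Let $\delta=b_{t+h}-b_t$. Using (\ref{ito}) with $g_u=b_u$ and then with $g_u=b_u-b_t$ gives $\Vert\delta\Vert=O(h^{1/2})$ and $\Vert\delta-b\gamma\Vert=O(h)$. The increment of $B^*B$ is $D=B^*\delta+\delta^*B+\delta^*\delta$, so by (\ref{dlog}),
\[
G(t+h,x,y)-G(t,x,y)=\tau[RD]-\tfrac12\tau[RDRD]+O(h^{3/2}).
\]
The terms of $\tau[RD]$ that are linear in $\delta$ or $\delta^*$ vanish by (\ref{ito}). In the quadratic terms we replace $\delta$ by $b\gamma$ and use (\ref{free}). Up to errors $O(h^{3/2})$,
\begin{align*}
\tau[RD]&=\tau[R\gamma^*b^*b\gamma]=h\,\tau[R]\,\tau[b^*b],\\
\tfrac12\tau[RDRD]&=\tau[RB^*b\gamma R\gamma^*b^*B]=h\,\tau[R]\,\tau[b^*BRB^*b].
\end{align*}
Now $BR=\tilde RB$, so $1-BRB^*=\varepsilon\tilde R$. The right derivative of $G$ in $t$ is therefore $\varepsilon\,\tau[R]\,\tau[b^*\tilde Rb]$, which equals $(xy-1)G_xG_y$ by (\ref{gradient}).

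Because $b_t$ is norm continuous, $G$ and its derivatives of all orders in $(x,y)$ are jointly continuous in $(t,x,y)$. A continuous function with a continuous right derivative is $C^1$, so (\ref{pde}) holds. Integrating (\ref{pde}) in $t$ and differentiating under the integral shows that $G_x$ and $G_y$ are $C^1$, and that $\partial_t$ commutes with $\partial_x$ and $\partial_y$ on $G$.
\end{proof}

\section{The characteristic curves}\label{char.sec}

We keep $\theta$ fixed. The characteristics of (\ref{pde}) are labeled by two parameters.

\begin{proposition}\label{char.prop}
Let $v>0$ and $-1<\sigma<1$. Put
\[
a=v\,\ell_\xi(v^2,\theta)=\frac{\sinh v}{2\cosh v-2\cos\theta},\qquad\eta=v-at,
\]
and
\begin{equation}\label{curves}
x=e^{-\sigma at}(\cosh\eta-\sigma\sinh\eta),\qquad
y=e^{\sigma at}(\cosh\eta+\sigma\sinh\eta).
\end{equation}
Then for $0\le t<v/a$, we have $xy-1=(1-\sigma^2)\sinh^2\eta$, the point $(x,y)$ is in $\Omega$, and
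\begin{equation}\label{Gvalue}
G(t,x,y)=\ell(v^2,\theta)-(1-\sigma^2)a^2t.
\end{equation}
\end{proposition}

\begin{proof}
The first two claims follow from (\ref{curves}) and $\eta>0$. Define
\[
p=\frac{a\,e^{\sigma at}}{\sinh\eta},\qquad q=\frac{a\,e^{-\sigma at}}{\sinh\eta}.
\]
Differentiating in $t$ gives $\dot x=-a(1-\sigma^2)e^{-\sigma at}\sinh\eta$ and $\dot p/p=a(\sigma+\coth\eta)=yq$. Changing the sign of $\sigma$ exchanges $(x,p)$ with $(y,q)$. Hence
\begin{equation}\label{hamilton}
\dot x=-(xy-1)q,\qquad\dot y=-(xy-1)p,\qquad\dot p=ypq,\qquad\dot q=xpq.
\end{equation}

Let $P$ and $Q$ be the values of $G_x$ and $G_y$ along the curve $(t,x(t),y(t))$. By the chain rule, (\ref{pde}), and the first two equations in (\ref{hamilton}),
\begin{align*}
\dot P&=yPQ+(xy-1)\bigl(G_{xx}(Q-q)+G_{xy}(P-p)\bigr),\\
\dot Q&=xPQ+(xy-1)\bigl(G_{xy}(Q-q)+G_{yy}(P-p)\bigr).
\end{align*}
Regard this as a system of ODEs for $(P,Q)$, polynomial in the unknowns, whose coefficients are given continuous functions of $t$. By (\ref{hamilton}), the pair $(p,q)$ solves the same system. At $t=0$ we have $x+y=2\cosh v$, so $P$, $Q$, $p$, and $q$ all equal $1/(2\cosh v-2\cos\theta)$. By uniqueness, $(P,Q)=(p,q)$ for $0\le t<v/a$. Consequently,
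\[
\frac d{dt}G(t,x,y)=(xy-1)pq+p\dot x+q\dot y=-(xy-1)pq=-(1-\sigma^2)a^2.
\]
Since $G$ equals $\ell(v^2,\theta)$ at the start of the curve, (\ref{Gvalue}) follows.
\end{proof}

\section{Removing the regularization}\label{limit.sec}

\subsection{Computing the potential}

We use $\sigma$ to place the curve over $\lambda$ at time $t$, and we use $v$ to make $\varepsilon$ small.

\begin{proof}[Proof of Theorem \ref{potential.thm}]
Fix $t>0$ and $\lambda=e^{\rho+i\theta}$, and define $v_0\ge0$ by
\[
v_0^2=\max(\rho^2,\xi_t(\theta)).
\]
Let $v>v_0$, with $a$ and $\eta$ as in Proposition \ref{char.prop}. Then $0<\ell_\xi(v^2,\theta)<1/t$, so $at$ and $\eta$ are positive numbers with sum $v$.

The expression for $x$ in (\ref{curves}) equals $e^{v}$ at $\sigma=-1$ and $e^{-v}$ at $\sigma=1$. Since $|\rho|<v$, we can choose $\sigma=\sigma(v)\in(-1,1)$ with $x=e^{-\rho}$. By (\ref{variables}), (\ref{Gdef}), and Proposition \ref{char.prop},
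\begin{equation}\label{Svalue}
S(t,\lambda,\varepsilon)=\rho+\ell(v^2,\theta)-(1-\sigma^2)a^2t,
\quad\text{where}\quad
\varepsilon=e^{2\rho}(1-\sigma^2)\sinh^2\eta>0.
\end{equation}
Moreover, $\cosh\eta-\sigma\sinh\eta$ lies between $e^{-\eta}$ and $e^\eta$, so the equation $x=e^{-\rho}$ implies
\begin{equation}\label{pinch}
|\rho-\sigma at|\le\eta.
\end{equation}
We now let $v$ decrease to $v_0$.

Suppose $\rho^2<\xi_t(\theta)$. Then (\ref{xiDef}) gives $at\to v_0=\sqrt{\xi_t(\theta)}$. Thus $\eta\to0$ and $\varepsilon\to0$, and (\ref{pinch}) gives $\sigma at\to\rho$. So $(1-\sigma^2)a^2t\to(\xi_t(\theta)-\rho^2)/t$, and (\ref{Svalue}) yields the first case of (\ref{potential}).

Suppose $\rho^2\ge\xi_t(\theta)$. Then $(\rho^2,\theta)$ is in the domain of $\ell$ and $v\to|\rho|$. By (\ref{pinch}),
\[
0<(1-|\sigma|)\,at\le at+\eta-|\rho|=v-|\rho|\to0.
\]
Since $a/v\to\ell_\xi(\rho^2,\theta)>0$, it follows that $(1-|\sigma|)v\to0$. Both $\varepsilon$ and $(1-\sigma^2)a^2t$ are $O((1-|\sigma|)v)$, because $\eta$ and $at$ are less than $v$ and $v$ stays bounded. So both tend to zero, and (\ref{Svalue}) yields the second case of (\ref{potential}).
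\end{proof}

\subsection{Computing the density}

It remains to take the Laplacian of (\ref{potential}).

\begin{proof}[Proof of Theorem \ref{main.thm}]
We first show that $\mu_{b_t}$ has no singular part. Let $s^{\mathrm{in}}$ be the first expression in (\ref{potential}), and let $\zeta=\rho^2-\xi_t(\theta)$. Both are real analytic on all of $\mathbb C\setminus\{0\}$. By (\ref{xiDef}) and Taylor's formula in $\xi$, the two cases of (\ref{potential}) combine on $\mathbb C\setminus\{0,1\}$ into
\[
s_t=s^{\mathrm{in}}+\max(\zeta,0)^2\int_0^1(1-u)\,\ell_{\xi\xi}(\xi_t(\theta)+u\zeta,\theta)\,du.
\]
The integral is smooth there, since $(\xi_t(\theta),\theta)$ and $(\rho^2,\theta)$ both lie in the domain of $\ell$. So $s_t$ is $C^1$ with locally Lipschitz gradient on $\mathbb C\setminus\{0,1\}$. Near $1$ it equals $s^{\mathrm{in}}$, and near $0$ it equals the smooth function $\log|\lambda-1|^2$ almost everywhere. The distribution $\Delta s_t$ is therefore a locally bounded function, which we may compute pointwise off the null set $\partial\Sigma_t$.

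Outside $\overline\Sigma_t$, the Laplacian is zero by (\ref{initial}). In $\Sigma_t$, the terms involving $\xi_t'$ in $\partial s_t/\partial\theta$ cancel by (\ref{xiDef}), leaving
\[
\frac{\partial s_t}{\partial\rho}=1+\frac{2\rho}t,\qquad
\frac{\partial s_t}{\partial\theta}=m_t(\theta):=\ell_\theta(\xi_t(\theta),\theta).
\]
Since $\Delta=r^{-2}(\partial_\rho^2+\partial_\theta^2)$, the density in $\Sigma_t$ is $w_t(\theta)/r^2$, with
\[
w_t=\frac1{4\pi}\left(\frac2t+m_t'\right).
\]
Where $\xi_t(\theta)>0$, Proposition \ref{region.prop} gives
\[
m_t(\theta)=\frac{2\sin\theta}{r_t(\theta)+r_t(\theta)^{-1}-2\cos\theta},
\]
which proves (\ref{wt}). The function $m_t$ is odd and real analytic on all of $\mathbb R$. Thus $w_t$ is even, and $W_t$ is real analytic on $\Sigma_t$ with a continuous extension to $\overline\Sigma_t$.

Finally, we prove positivity. By (\ref{initial}), the function $\ell(\rho^2,\theta)$ is harmonic in $(\rho,\theta)$ for $\rho>0$, so
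\[
2\ell_\xi+4\xi\ell_{\xi\xi}+\ell_{\theta\theta}=0,\qquad\xi>0.
\]
Differentiating (\ref{xiDef}) gives $\ell_{\xi\theta}=-\xi_t'\,\ell_{\xi\xi}$ at $(\xi_t(\theta),\theta)$. Evaluating at that point, we find that whenever $\xi_t(\theta)>0$,
\[
4\pi w_t=2\ell_\xi+\ell_{\theta\theta}+\xi_t'\,\ell_{\xi\theta}
=-\bigl(4\xi_t+(\xi_t')^2\bigr)\,\ell_{\xi\xi}>0,
\]
by Lemma \ref{xi.lem}. So $W_t>0$ on $\Sigma_t$, and the support of $\mu_{b_t}$ is $\overline\Sigma_t$.
\end{proof}

\section{The relation to free unitary Brownian motion}

The same formulas give the push-forward result of \cite{DHK}. Let $\nu_t$ be the spectral measure of the free unitary Brownian motion at time $t$. Biane \cite{BianeFields,BianeJFA} showed that $\nu_t$ has density
\begin{equation}\label{biane}
\frac1{2\pi}\,\frac{1-|\chi_t(e^{i\phi})|^2}{|1-\chi_t(e^{i\phi})|^2}
\end{equation}
with respect to $d\phi$, where $\chi_t$ is a continuous map of the closed unit disk into itself satisfying $f_t(\chi_t(z))=z$.

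\begin{corollary}
The map $re^{i\theta}\mapsto f_t(r_t(\theta)e^{i\theta})$ on $\Sigma_t$ pushes $\mu_{b_t}$ forward to $\nu_t$.
\end{corollary}

\begin{proof}
Where $\xi_t(\theta)>0$, put $v(\theta)=\sqrt{\xi_t(\theta)}$ and $\phi(\theta)=\theta+tm_t(\theta)/2$. Then $f_t(e^{\pm v+i\theta})=e^{i\phi(\theta)}$ by (\ref{coth}), and $\phi'=2\pi tw_t>0$. Under $\mu_{b_t}$, the angle $\theta$ has law $2vw_t\,d\theta=(v/\pi t)\,\phi'\,d\theta$. So the density of the push-forward at $e^{i\phi}$ is the sum of $v(\theta)/(\pi t)$ over the angles $\theta$, modulo $2\pi$, that are sent to $e^{i\phi}$.

If (\ref{biane}) is nonzero, then $|\chi_t(e^{i\phi})|<1$, and Proposition \ref{region.prop} shows that $\chi_t(e^{i\phi})=e^{-v(\theta)+i\theta}$ for one of these angles. By (\ref{coth}) and (\ref{xiDef}), the value of (\ref{biane}) is then $v(\theta)/(\pi t)$. The push-forward therefore dominates $\nu_t$. Both are probability measures, so they are equal.
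\end{proof}

\end{document}
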